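\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ham}{\mathbb H}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Skew fibrations and exotic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harrison proved that the space of fibrations of $\R^3$ by skew oriented lines deformation retracts to the Hopf fibrations, extending a theorem of Gluck and Warner on great circle fibrations of $S^3$. We show that smooth nondegenerate line fibrations admit such a retraction in every odd dimension. We show that continuous skew line fibrations admit none in any sufficiently large odd dimension, because their homotopy groups detect exotic spheres. The same construction shows that the Gluck--Warner theorem fails for smooth great circle fibrations of $S^{4j+3}$ when $j$ is large. We also disprove Harrison's conjecture on transverse hyperplanes, and we determine all dimensions in which complex and quaternionic skew fibrations exist.
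\end{abstract}

\section{Introduction}

A \emph{$(p,n)$-fibration} is a continuous partition of $\R^n$ into oriented affine $p$-planes, no two of which have a direction in common. Ovsienko and Tabachnikov \cite{OT} found the dimensions in which such \emph{skew} fibrations exist; for lines, the condition is that $n$ be odd. The basic examples come from the Hopf fibrations. An orthogonal complex structure on $\R^{n+1}$ fibers $S^n$ by great circles, and central projection turns these circles into skew lines.

Gluck and Warner \cite{GW} proved that the space of great circle fibrations of $S^3$ deformation retracts to the Hopf fibrations. Salvai \cite{Salvai} classified the smooth nondegenerate line fibrations of $\R^3$. Harrison \cite{H1} then classified the continuous $(1,3)$-fibrations, and proved that they too deformation retract to the Hopf fibrations. His argument uses a plane transverse to all the fibers, and he conjectured that such a transversal exists in every dimension.

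As far as we know, neither retraction has been extended to, or ruled out in, any higher dimension. Cahn, Gluck and Nuchi \cite{CGN}, building on McKay \cite{McKay}, proved an infinitesimal version, for the tangent data of a great circle fibration at one fiber. Harrison \cite{H2} returned to the question for both lines and great circles, and obtained partial results. He records that the spherical case has been called ``the best unsolved problem for great circle fibrations of spheres.'' Other results of Gluck and Warner were recently extended by Yu \cite{Yu}.

We show that the answer depends on the category. In Theorem \ref{thm:nondeg} we construct the retraction for smooth nondegenerate line fibrations in all odd dimensions. In Theorem \ref{thm:cont} we show that it does not exist for continuous line fibrations in high dimensions. In Theorem \ref{thm:sphere} we show that it does not exist for smooth great circle fibrations in high dimensions congruent to $3$ modulo $4$.

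The negative results share one construction. A line fibration can be encoded by a loop of homeomorphisms which depends \emph{linearly} on the loop parameter. Atiyah and Bott \cite{AB}, in their proof of the periodicity theorem, made polynomial loops of matrices linear by adding variables. We observe that their device also works for loops of nonlinear maps. We apply it to the loops of diffeomorphisms supplied by Cerf \cite{Cerf} and by Crowley, Schick and Steimle \cite{CSS}. The idea of detecting such loops with the $\alpha$-invariant is due to Hitchin \cite{Hitchin}.

Finally, \cite{H1} gives a necessary condition for the existence of complex and quaternionic skew fibrations, and asks whether it is sufficient. In Theorem \ref{thm:divalg} we replace it by a necessary and sufficient one.

The results are stated in Section \ref{sec:results}. Sections \ref{sec:pencils} and \ref{sec:loops} contain the lemmas, Section \ref{sec:proofs} the proofs for lines and circles, and Section \ref{sec:divalg} the complex and quaternionic cases.

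\section{Statement of Results}
\label{sec:results}

Let $n=2m+1\ge 3$. We identify a fibration by oriented lines or great circles with its unit tangent vector field $V$. A smooth line fibration is \emph{nondegenerate} if $V:\R^n\to S^{n-1}$ has rank $n-1$ everywhere. We consider three spaces:
\begin{itemize}
\item $\cF(n)$, the $(1,n)$-fibrations, with the compact-open topology;
\item $\cN(n)$, the smooth nondegenerate $(1,n)$-fibrations, with the weak $C^\infty$ topology;
\item $\cG(n)$, the smooth fibrations of $S^n$ by oriented great circles, with the $C^\infty$ topology.
\end{itemize}
Each contains a copy of the space of Hopf fibrations, $\cH(n)\cong O(2m+2)/U(m+1)$. Its two components are simply connected and are exchanged by a reflection. All homotopy groups are based at a Hopf fibration.

\begin{example}
\label{ex:linear}
Let $e\in S^{n-1}$, and let $L:e^\perp\to e^\perp$ be a linear map with no real eigenvalues. The lines $t\mapsto te+y+tLy$, for $y\in e^\perp$, form a nondegenerate skew fibration $F_{e,L}$, which we call \emph{linear}. The Hopf fibrations of $\R^n$ are those for which $L$ is an orthogonal complex structure.
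\end{example}

\begin{thm}
\label{thm:nondeg}
For every odd $n\geq 3$, the space $\cN(n)$ strongly deformation retracts to $\cH(n)$.
\end{thm}

Let $\Theta_j$ denote the finite group of homotopy $j$-spheres \cite{KM}.

\begin{thm}
\label{thm:cont}
For every $k\ge 6$ there is an integer $n_k$ such that, for all odd $n\ge n_k$, there is a surjective homomorphism
\[\pi_k\big(\cF(n),\cH(n)\big)\longrightarrow \Theta_{k+1}.\]
For all sufficiently large odd $n$, the space $\cF(n)$ is not homotopy equivalent to $\cH(n)$.
\end{thm}

For instance, $\Theta_7\cong\Z/28$ already obstructs a deformation retraction.

\begin{thm}
\label{thm:sphere}
There is an integer $n_0$ with the following property. If $n\ge n_0$ and $n\equiv 3 \pmod 4$, then $\pi_k(\cG(n))\neq 0$ for every $k\ge1$ with $n+k\equiv 0\pmod 8$. In particular, for large $j$,
\[\pi_1\big(\cG(8j+7)\big)\ne0 \qquad\text{and}\qquad \pi_5\big(\cG(8j+3)\big)\neq 0,\]
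and these spaces are not homotopy equivalent to the corresponding spaces of Hopf fibrations.
\end{thm}

The thresholds in Theorems \ref{thm:cont} and \ref{thm:sphere} come from a compactness argument, and we do not compute them. However, the method of \cite{H1} breaks down already in $\R^5$.

\begin{prop}
\label{prop:transverse}
For every odd $n\ge5$ there is a smooth nondegenerate $(1,n)$-fibration such that no hyperplane is transverse to all of its fibers.
\end{prop}

This disproves the conjecture stated before Theorem 2 of \cite{H1}, and shows that the description of fibrations in that theorem does not extend to these dimensions.

For $\F=\C$ or $\Ham$, an $\F$-$(p,n)$-fibration is a continuous fibration of $\F^n$ by pairwise skew affine $\F$-subspaces of dimension $p$.

\begin{thm}
\label{thm:divalg}
Let $1\le p<n$. A $\C$-$(p,n)$-fibration exists if and only if $p=1$ and $n$ is odd. There is no $\Ham$-$(p,n)$-fibration.
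\end{thm}

The necessary condition of \cite[Theorem 5]{H1} allows every value of $p$. For example, it allows $(2,26)$ over $\C$ and $(1,25)$ over $\Ham$. It is therefore not sufficient. The existence statement in Theorem \ref{thm:divalg} is due to Harrison; the obstruction is what we add.

\section{Pencils of homeomorphisms}
\label{sec:pencils}

Write $\R^n=\R\times\C^m$, and let $\zeta$ range over the unit circle $S^1\subset\C$. A \emph{pencil} is a loop of homeomorphisms of $\C^m$ of the form
\[g_\zeta=u+\zeta v,\]
where $u,v:\C^m\to\C^m$ are continuous. No linearity or holomorphy of $u$ and $v$ is assumed.

\begin{lem}
\label{lem:pencil}
If $g$ is a pencil, then the lines
\[t\longmapsto \big(t,\ (1+it)u(y)+(1-it)v(y)\big),\qquad y\in\C^m,\]
form a $(1,n)$-fibration $F_g$. It depends continuously on $(u,v)$ in the compact-open topology.
\end{lem}

\begin{proof}
At height $t$, the line labeled $y$ passes through $(1+it)g_{\zeta}(y)$, where $\zeta=(1-it)/(1+it)$. So the lines fill each slice $\{t\}\times\C^m$ exactly once. Their directions $(1,ig_{-1}(y))$ are pairwise nonparallel. Continuity, both in the point and in the pencil, follows from the continuity of inversion in the homeomorphism group of $\C^m$.
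\end{proof}

The constant pencil $g_\zeta=\id$ gives the \emph{standard} Hopf fibration. If $u$ and $v$ are real-linear, then $F_g$ is a linear fibration.

For spheres, it is convenient to pass to $\RP^n$, where great circles become projective lines. Give $\C^{m+1}=\C\times\C^m$ the coordinates $(\lambda,x)$. We identify the subset $\{\lambda\neq0\}$ of $\RP^n$ with $S^1\times\C^m$ by $[\lambda,\lambda y]\mapsto(\bar\lambda/\lambda,y)$.

\begin{lem}
\label{lem:spherical}
Let $g$ be a pencil of diffeomorphisms which equal the identity outside a fixed compact set. Then $(\zeta,y)\mapsto(\zeta,g_\zeta(y))$ extends by the identity to a diffeomorphism $\psi_g$ of $\RP^n$. It carries the standard Hopf fibration to a smooth great circle fibration $G_g$.
\end{lem}

\begin{proof}
Put $\Psi(0,x)=(0,x)$, and for $\lambda\ne0$ put
\[\Psi(\lambda,\lambda y)=\big(\lambda,\lambda g_{\bar\lambda/\lambda}(y)\big)=\big(\lambda,\ \lambda u(y)+\bar\lambda v(y)\big).\]
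Away from the origin, $\Psi$ is the identity near $\{\lambda=0\}$, and it is a diffeomorphism of $\C^{m+1}\setminus\{0\}$. It commutes with real scalars and induces $\psi_g$. By the last expression, it is real-linear on every complex line, so it takes complex lines to real $2$-planes.
\end{proof}

We now adapt the linearization of Atiyah and Bott. Suppose $m\ge ad$, and write
\[y=(y_1,\dots,y_d,y')\in(\C^a)^d\times\C^{m-ad},\qquad Sy=\tfrac14(y_2,\dots,y_d,0,0).\]
Then $S^d=0$ and $\|S\|\le\frac14$. Let $w=\re y_1\in\R^a$, and let $z\in\R^{2m-a}$ denote the remaining real coordinates.

\begin{lem}
\label{lem:linearize}
Let $\beta_0,\dots,\beta_d:\C^m\to\C^a$ be continuous. There is a family of maps
\[T_\zeta(w,z)=\Big(w+\re\sum_{j=0}^d\zeta^j\beta_j(w,z),\ \ z+c_\zeta(w,z)\Big)\]
such that $(I-\zeta S)\circ T_\zeta$ has the form $u+\zeta v$. Here $c_\zeta$ is obtained from $(\beta_0,\dots,\beta_d)$ by applying a real-linear map which depends only on $\zeta$, and does so smoothly.
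\end{lem}

\begin{proof}
Put $b_0=(\beta_0,0,\dots,0)$ and $b_1=(\beta_1,4\beta_2,\dots,4^{d-1}\beta_d,0)$, and define
\[T_\zeta(y)=y+(I-\zeta S)^{-1}\big(b_0(y)+\zeta b_1(y)\big).\]
Then $(I-\zeta S)T_\zeta(y)=(y+b_0(y))+\zeta(b_1(y)-Sy)$. Since $Sb_0=0$, we also have
\[T_\zeta(y)-y=b_0+\sum_{j=1}^d\zeta^jS^{j-1}b_1.\]
The first block of $S^{j-1}b_1$ is $\beta_j$, which gives the stated form.
\end{proof}

To produce the $\beta_j$ we use the following approximation. Let $f_\zeta$ be a loop of $\R^a$-valued maps with $f_1=0$. Let $\Pi_df$ be its $d$-th Fej\'er mean in $\zeta$, minus the value of that mean at $\zeta=1$. Then $\Pi_df$ has the form $\re\sum_{j=0}^d\zeta^j\beta_j$ and vanishes at $\zeta=1$. We may take the $\beta_j$ to vanish wherever all the $f_\zeta$ do. For $C^1$ maps on a compact domain, $\Pi_df\to f$ in $C^1$, uniformly in $\zeta$ and uniformly over compact families of loops.

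\section{Loops of diffeomorphisms and exotic spheres}
\label{sec:loops}

Let $\Diff_\partial(D^a)$ be the group of diffeomorphisms of $\R^a$ supported in the unit disk. An element $\gamma\in\pi_r\Diff_\partial(D^a)$ assembles into a single diffeomorphism of $D^{a+r}$. Extending it to $S^{a+r}$ by the identity and using it to glue two disks gives a homotopy sphere $\Sigma_\gamma\in\Theta_{a+r+1}$. Recall that cutting a manifold along a hypersurface, and regluing by this diffeomorphism on a disk of the hypersurface, amounts to a connected sum with $\Sigma_\gamma$, up to orientation. Let $\alpha:\Omega^{\rm Spin}_*\to KO_*$ be the $\alpha$-invariant. We use three known results.

\begin{itemize}
\item[(C)] For $k\ge6$, the map $\pi_1\Diff_\partial(D^{k-1})\to\Theta_{k+1}$ is onto. This follows from Cerf's pseudoisotopy theorem \cite{Cerf}.
\item[(CSS)] There is an element $\gamma\in\pi_{18}\Diff_\partial(D^6)$ of order two with $\alpha(\Sigma_\gamma)\neq0$ in $KO_{25}\cong\Z/2$. This is the case $j=3$, $\epsilon=1$ of \cite[Theorem 1.1]{CSS}.
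\item[(A)] For the Moore space $Y=S^{17}\cup_2e^{18}$, there is a map $\Sigma^8Y\to Y$ inducing an isomorphism in complex $K$-theory, and hence in $KO$-homology. Adams \cite[\S12]{Adams} constructs it stably, and $Y$ is in the stable range.
\end{itemize}

We also need some smoothing theory. Let $(K,K_0)$ be a compact polyhedral pair. Let $h_x$, for $x\in K$, be a continuous family of injective maps from a neighborhood of $0\in\R^q$ to $\R^q$, with $h_x(0)=0$. We call $h$ \emph{smooth over $K_0$} if, for $x\in K_0$ and $y$ near $0$, the derivative $Dh_x(y)$ exists, is invertible, and is continuous in $(x,y)$.

By Kister's theorem \cite{Kister}, the germs of $h$ determine a map $K\to\Top(q)$ up to homotopy. Over $K_0$, rescaling deforms the germs to their derivatives. So we obtain a stable class
\[o(h)\in[K/K_0,\Top/O].\]
It is unchanged by homotopies which are smooth over $K_0$, and by taking products with identity maps.

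For $j\ge 6$, the classification of smoothings \cite[Essays IV and V]{KS} gives an isomorphism $\pi_j(\Top/O)\cong\Theta_j$ with the following description. Let $\Gamma$ be a homeomorphism of $D^j$ which is a diffeomorphism near the boundary. Then the class of the germs $y\mapsto\Gamma(x+y)-\Gamma(x)$, for $x\in D^j$, corresponds up to sign to the twisted sphere $D^j\cup_{\partial\Gamma}D^j$.

From now on we take
\[K=D^k\times S^1,\qquad K_0=(\partial D^k\times S^1)\cup(D^k\times\{1\}),\]
so that $K/K_0\cong S^{k+1}$ and $o(h)\in\Theta_{k+1}$.

\begin{lem}
\label{lem:cone}
Let $k\ge6$. Let $\gamma_\zeta$ be a smooth loop of diffeomorphisms of $S^{k-1}$, supported in a disk $D^{k-1}$ and equal to the identity for $\zeta$ near $1$. Let $\hat\gamma_\zeta(w)=|w|\gamma_\zeta(w/|w|)$ be its cone. Then the family
\[h_{x,\zeta}(y)=\hat\gamma_\zeta(x+y)-\hat\gamma_\zeta(x)\]
is smooth over $K_0$, and $o(h)=\pm\Sigma_\gamma$.
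\end{lem}

\begin{proof}
The cone is a diffeomorphism away from the origin, which gives smoothness over $K_0$. Parametrize the loop by $\tau\in[0,1]$, and put $\Gamma(w,\tau)=(\hat\gamma_\tau(w),\tau)$. This is a homeomorphism of $D^k\times[0,1]$ and a diffeomorphism near the boundary. Its boundary restriction is the diffeomorphism assembled from $\gamma$, so its germs have class $\pm\Sigma_\gamma$. These germs are the case $\rho=1$ of
\[(y,\sigma)\longmapsto\big(\hat\gamma_{\tau+\rho\sigma}(x+y)-\hat\gamma_\tau(x),\ \sigma\big).\]
Letting $\rho$ decrease to $0$ is a homotopy to $h\times\id$ which is smooth over the boundary.
\end{proof}

For great circles we will need exotic families with more and more parameters, while the degree in $\zeta$ stays bounded. We get them by factoring all the families through one finite complex. This is a variant of the Toda bracket construction in \cite{CSS}.

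\begin{lem}
\label{lem:degree}
There is an integer $d$ with the following property. For every $N\ge17$ with $N\equiv1\pmod8$, there are smooth compactly supported maps $\beta_0,\dots,\beta_d:\R^6\times\R^N\to\C^6$ such that:
\begin{itemize}
\item each map $P_{\zeta,\xi}(w)=w+\re\sum_{j=0}^d\zeta^j\beta_j(w,\xi)$ lies in $\Diff_\partial(D^6)$, and $P_{1,\xi}=\id$;
\item the resulting class $P\in\pi_{N+1}\Diff_\partial(D^6)$ satisfies $\alpha(\Sigma_P)\ne0$.
\end{itemize}
\end{lem}

\begin{proof}
The element in (CSS) has order two, so its adjoint extends to a based map $\phi:Y\to\Omega\Diff_\partial(D^6)$. Let $f_N:S^N\to Y$ be the inclusion of the bottom cell of $\Sigma^{N-17}Y$, followed by suspensions of the map in (A). In particular, $\phi f_{17}$ is the element we started with.

We first compute the $\alpha$-invariant. The group $\widetilde{KO}_{17}(Y)\cong\Z/2$ is generated by the bottom cell. By (A), the class $(f_N)_*[S^N]\in\widetilde{KO}_N(Y)\cong\Z/2$ is nonzero. Hence
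\begin{equation}
\label{eq:bott}
(f_N)_*[S^N]=b^{(N-17)/8}\,(f_{17})_*[S^{17}],
\end{equation}
where $b\in KO_8$ is the Bott class.

The map $\phi$ defines a bundle with smooth fiber $S^6$ over $\Sigma^2Y$. Its total space is $5$-connected, so its vertical tangent bundle is spin. Let $\iota\in KO^{-6}(\Sigma^2Y)$ be the image of $1$ under the Gysin map. The pullback of the bundle by $\Sigma^2f_N$ has total space $(S^{N+2}\times S^6)\#\Sigma_{\phi f_N}$. Naturality of the Gysin map therefore gives
\[\alpha(\Sigma_{\phi f_N})=\big\langle\iota,\ (\Sigma^2f_N)_*[S^{N+2}]\big\rangle.\]
This pairing is $KO_*$-linear. By \eqref{eq:bott}, we get $\alpha(\Sigma_{\phi f_N})=b^{(N-17)/8}\alpha(\Sigma_{\phi f_{17}})\ne0$.

Now we bound the degree. Recall that a local diffeomorphism of Euclidean space which is the identity outside a compact set is a diffeomorphism. Since $Y$ is compact, there is a $d$ for which the straight-line homotopy from $\phi$ to $\id+\Pi_d(\phi-\id)$ runs through loops of diffeomorphisms. This $d$ does not depend on $N$.

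Consider the Fr\'echet space of smooth tuples $(\beta_0,\dots,\beta_d)$, supported in $D^6$, with $\re\sum\beta_j=0$. The tuples which define loops of diffeomorphisms form an open subset, and we have just deformed $\phi$ into it. Within this open set we may homotope $\phi f_N$ to a smooth map on $S^N=\R^N\cup\{\infty\}$ which vanishes near $\infty$.
\end{proof}

The last lemma of this section is the obstruction to contracting a family of great circle fibrations.

\begin{lem}
\label{lem:spin}
Let $n\equiv3\pmod4$ and $k\ge1$. Let $\psi_s$, for $s\in S^k$, be a smooth family of diffeomorphisms of $\RP^n$ carrying the standard Hopf fibration to fibrations $G_s\in\cG(n)$. Suppose that the $\RP^n$-bundle $E\to S^{k+1}$ clutched by $\psi$ has a section, and that
\[E\cong(\RP^n\times S^{k+1})\#\Sigma\]
for a homotopy sphere $\Sigma$. If $s\mapsto G_s$ is null-homotopic in $\cG(n)$, then $\alpha(\Sigma)=0$.
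\end{lem}

\begin{proof}
By \cite[Proposition 1]{CGN}, the base spaces of smooth great circle fibrations form an open set among the closed submanifolds of the Grassmannian of oriented $2$-planes. So we may extend $G_s$ smoothly over $D^{k+1}$, radially constant near the boundary.

The manifold $E$ is the union of two copies of $\RP^n\times D^{k+1}$. Fiber the first by the constant Hopf fibration, and the second by the extension of $G_s$. The gluing map $\psi$ matches the two, so $E$ is the total space of a smooth oriented circle bundle. Let $W$ be the associated disk bundle. Then $\partial W=E$, and there is a fiber bundle $\pi:W\to S^{k+1}$ whose fiber $W_0$ is the disk bundle of $\RP^n\to\CP^m$.

The bundle $\RP^n\to\CP^m$ has even Euler class, and $\CP^m$ is spin because $m$ is odd. Thus $W_0$ is simply connected and spin. It follows that $W$ is simply connected and, by the Serre exact sequence, that $w_2(W)=\pi^*c$ for some $c\in H^2(S^{k+1};\Z/2)$. Now $E$ is spin because $\RP^n$ is, so $\pi^*c$ vanishes on $E$. Since $E$ has a section, $c=0$. Hence $W$ is spin.

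So $E$, with some spin structure, is a spin boundary. Since $k+1\ge2$, every spin structure on $\RP^n\times S^{k+1}$ extends over $\RP^n\times D^{k+2}$. Therefore $\Sigma$ is a spin boundary, and $\alpha(\Sigma)=0$.
\end{proof}

\section{Homotopy type of the spaces of fibrations}
\label{sec:proofs}

We can now prove the results on lines and circles. The first proof is a rescaling, like the one which retracts $\Diff(\R^n)$ to the linear group, followed by the linear retractions of McKay and of Cahn, Gluck and Nuchi.

\begin{proof}[Proof of Theorem \ref{thm:nondeg}]
Let $F\in\cN(n)$ have vector field $V$. Put $e=V(0)$, and use coordinates $(t,y)\in\R e\oplus e^\perp$. The axis $\R e$ is a fiber. Near it, $V$ is a positive multiple of $e+W(t,y)$, where $W$ takes values in $e^\perp$ and $W(t,0)=0$.

Let $B=W(0,\cdot)$ and $L=DB(0)$. The fibers are straight, so $W(t,y+tB(y))=B(y)$ for small $y$. Differentiating gives
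\begin{equation}
\label{eq:straight}
D_yW(t,0)\,(I+tL)=L.
\end{equation}
Nondegeneracy says that $L$ is invertible. By \eqref{eq:straight}, so is $I+tL$ for every $t$. Hence $L$ has no real eigenvalues.

For $0<\varepsilon\le1$, let $F_\varepsilon\in\cN(n)$ be the image of $F$ under $(t,y)\mapsto(t,y/\varepsilon)$, and let $F_0=F_{e,L}$. On any compact set, for small $\varepsilon$, the slope field of $F_\varepsilon$ is
\[W_\varepsilon(t,y)=\int_0^1D_yW(t,\sigma\varepsilon y)\,y\;d\sigma.\]
For $\varepsilon>0$ the integral equals $\varepsilon^{-1}W(t,\varepsilon y)$. For $\varepsilon=0$ it equals $L(I+tL)^{-1}y$ by \eqref{eq:straight}, which is the slope field of $F_{e,L}$.

Locally in $F$ we may hold $e$ fixed, by applying a continuously varying rotation. The integral formula then shows that $F_\varepsilon$ is continuous in $(F,\varepsilon)$, up to and including $\varepsilon=0$. Linear fibrations do not move. So $\cN(n)$ strongly deformation retracts to the linear fibrations.

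It remains to retract $L$ to an orthogonal complex structure, equivariantly under the orthogonal group; see \cite[Propositions 2 and 3]{CGN}. Let $J$ act by $\pm i$ on the generalized eigenspaces of $L$ whose eigenvalues lie in the upper and lower half-planes. First follow the path $(1-\tau)L+\tau J$, which has no real eigenvalues. Then follow $Q^{\tau/2}JQ^{-\tau/2}$, where $Q=I+J^TJ$. This ends at an orthogonal complex structure because $J^TQJ=Q$. Both paths are constant if $L$ is already an orthogonal complex structure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Let $\cF_0\subset\cF(n)$ and $\cH_0\subset\cH(n)$ consist of the fibrations which have the positively oriented $t$-axis as a fiber. The map $V\mapsto V(0)$ makes $\cF(n)$ and $\cH(n)$ into $O(n)$-equivariant bundles over $S^{n-1}$, with fibers $\cF_0$ and $\cH_0$. Hence $\pi_k(\cF(n),\cH(n))\cong\pi_k(\cF_0,\cH_0)$.

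\emph{Step 1: The homomorphism.} For $F\in\cF_0$, the fibers near the axis are $t\mapsto(t,y+tB(y))$, where $B$ is defined near $0\in\C^m$ and $B(0)=0$. Put
\[h^F_\zeta(y)=\tfrac12\big(y-iB(y)\big)+\tfrac12\zeta\big(y+iB(y)\big).\]
If $\zeta=(1-it)/(1+it)$, then $(1+it)h^F_\zeta(y)=y+tB(y)$. Also $h^F_{-1}=-iB$. So skewness says that every $h^F_\zeta$ is injective. Moreover $h^F_1=\id$, and $h^F_\zeta$ is linear when $F$ is linear.

A map $f:(D^k,\partial D^k)\to(\cF_0,\cH_0)$ thus gives a family $(x,\zeta)\mapsto h^{f(x)}_\zeta$, defined on a common neighborhood of $0$ and smooth over $K_0$. Let $\Phi(f)\in\Theta_{k+1}$ be its class. This class is a homotopy invariant, and it is additive under concatenation in $D^k$. So $\Phi$ is a homomorphism.

Note that if $g$ is a pencil with $g_\zeta(0)=0$ for all $\zeta$, then $F_g\in\cF_0$ and
\begin{equation}
\label{eq:h}
h_\zeta^{F_g}=g_\zeta\circ g_1^{-1}.
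\end{equation}

\emph{Step 2: A singular pencil.} Let $\Sigma\in\Theta_{k+1}$. By (C), we have $\Sigma=\Sigma_\gamma$ for a loop $\gamma$ as in Lemma \ref{lem:cone}. On $S^{k-1}$, write $\Pi_d(\gamma-\id)=\re\sum\zeta^j\beta_j$. Extend the $\beta_j$ to $\R^k$ so that they are positively homogeneous of degree one, and put
\[P_\zeta(w)=w+\re\sum_{j=0}^d\zeta^j\beta_j(w).\]
The cones $\hat\gamma_\zeta$ are uniformly bi-Lipschitz, and the Lipschitz constant of $P_\zeta-\hat\gamma_\zeta$ tends to $0$ as $d\to\infty$. Fix $d$ large. Then the straight-line homotopy from $\hat\gamma_\zeta$ to $P_\zeta$ consists of homeomorphisms of $\R^k$ which are diffeomorphisms away from $0$ and equal the identity at $\zeta=1$.

For any $m\ge kd$, apply Lemma \ref{lem:linearize} with $a=k$. It gives
\[g_\zeta=(I-\zeta S)\circ T_\zeta,\qquad T_\zeta(w,z)=\big(P_\zeta(w),\,z+c_\zeta(w)\big).\]
Each $T_\zeta$ is a homeomorphism, so $g$ is a pencil. Each $g_\zeta$ is a local diffeomorphism where $w\ne0$.

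\emph{Step 3: A disk of fibrations.} For $x\in D^k$, let $y_x$ be the point $(w,z)=(x,0)$, and consider the pencil
\[g^x_\zeta(y)=g_\zeta(y_x+y)-g_\zeta(y_x).\]
By Lemma \ref{lem:pencil}, $x\mapsto F_{g^x}$ is a continuous map $D^k\to\cF_0$.

If $x\in\partial D^k$, then $g^x_\zeta$ is a local diffeomorphism near $0$. As $\varepsilon\to0$, the pencils $\varepsilon^{-1}g^x_\zeta(\varepsilon y)$ converge to the linear pencil $Dg_\zeta(y_x)$. The convergence is uniform in $x$ and on compact sets of $y$. Follow this homotopy by the retraction of linear fibrations from the previous proof, and attach both as a collar to the disk. We obtain a map
\[f:(D^k,\partial D^k)\to(\cF_0,\cH_0).\]
At a point $x\in\partial D^k$ outside the support of $\gamma$, the linear pencil is $I-\zeta S$, which can be deformed to $I$ by scaling $S$. So $f(\partial D^k)$ lies in the component of $\cH_0$ containing the standard Hopf fibration.

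\emph{Step 4: Computing $\Phi(f)$.} The germs are smooth over the whole collar, so it may be discarded. By \eqref{eq:h}, $\Phi(f)$ is then the class of the family $g^x_\zeta\circ(g^x_1)^{-1}$.

This family is defined for any loop of homeomorphisms $g_\zeta$, whether or not it is a pencil. It is smooth over $K_0$ provided that the $g_\zeta$ are local diffeomorphisms where $w\ne0$. So we may scale $S$ and $c_\zeta$ to zero, and then deform $P_\zeta$ linearly to $\hat\gamma_\zeta$, without changing the class. The result is the family of Lemma \ref{lem:cone}, times an identity map. Hence $\Phi(f)=\pm\Sigma$.

Since $\Theta_{k+1}$ is finite, one value of $d$ serves for all $\Sigma$. Thus $\Phi$ is onto for all odd $n\geq 2kd+1$.

Finally, Bott periodicity gives $\pi_{11}(\cH(n))=\pi_{12}(\cH(n))=0$ for large $n$. Therefore $\pi_{12}(\cF(n))\cong\pi_{12}(\cF(n),\cH(n))$, and for large $n$ this group surjects onto $\Theta_{13}\cong\Z/3$. So $\cF(n)$ and $\cH(n)$ are not homotopy equivalent.
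\end{proof}

To obtain smooth fibrations of a sphere, we need smooth pencils with compact support. We make them by using the new variables $z$ as parameters of the exotic family.

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Let $d$ be given by Lemma \ref{lem:degree}. Suppose that $m\ge\max(6d,12)$, and let $n$ and $k$ be as in the theorem. Then
\[N=(2m-6)+k=n+k-7\]
satisfies $N\ge17$ and $N\equiv1\pmod8$. Take the $\beta_j$ and $P$ from Lemma \ref{lem:degree}, and write $\xi\in\R^N$ as $(z,s)\in\R^{2m-6}\times\R^k$.

\emph{Step 1: Compactly supported diffeomorphisms.} Apply Lemma \ref{lem:linearize}, with $a=6$, to the maps $\beta_j(w,\varepsilon z,s)$. For $\tau\in[0,1]$, put
\[T^\tau_{\zeta,s}(w,z)=\big(P_{\zeta,(\varepsilon z,s)}(w),\ z+\tau c_\zeta(w,\varepsilon z,s)\big),\]
so that the lemma concerns $\tau=1$. The derivative is
\[\begin{pmatrix}D_wP&O(\varepsilon)\\ \tau D_wc&I+O(\varepsilon)\end{pmatrix}.\]
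This is within $O(\varepsilon)$ of a compact set of invertible block triangular matrices which does not depend on $\varepsilon$. Fix $\varepsilon$ so small that the derivative is always invertible. Then the $T^\tau_{\zeta,s}$ are diffeomorphisms of $\C^m$, all supported in one ball $\Delta$ about the origin. They equal the identity for large $s$, so we may let $s$ range over $S^k=\R^k\cup\{\infty\}$.

\emph{Step 2: The fibrations.} Choose a smooth compactly supported $\chi:\C^m\to[0,1]$ with $\chi=1$ on $\Delta$ and $|y|\,|d\chi(y)|\le1$. Then $y\mapsto\chi(y)Sy$ has Lipschitz constant at most $\frac12$. So
\[R_\zeta(y)=y-\zeta\chi(y)Sy\]
is a compactly supported diffeomorphism. Put $g_{\zeta,s}=R_\zeta\circ T^1_{\zeta,s}$.

On $\Delta$, which $T^1_{\zeta,s}$ preserves, we have $g_{\zeta,s}=(I-\zeta S)\circ T^1_{\zeta,s}$. Outside $\Delta$ we have $g_{\zeta,s}=R_\zeta$. Both expressions have the form $u+\zeta v$, so for each $s$ we have a compactly supported pencil of diffeomorphisms. Lemma \ref{lem:spherical} gives smooth families $\psi_s\in\Diff(\RP^n)$ and $G_s\in\cG(n)$. Scaling $\chi$ to zero joins $G_\infty$ to the standard Hopf fibration.

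\emph{Step 3: The obstruction.} Let $E\to S^{k+1}$ be the bundle clutched by $\psi$. It has a section, because every $\psi_s$ fixes the points with $\lambda=0$. Scaling $\chi$ and $\tau$ to zero deforms $\psi_s$, through diffeomorphisms of $\RP^n$, to
\[(\zeta,w,z)\longmapsto\big(\zeta,\ P_{\zeta,(\varepsilon z,s)}(w),\ z\big).\]
Since $P_{1,\xi}=\id$, we may reparametrize the loops so that they are constant near $\zeta=1$. The clutching diffeomorphism of $\RP^n\times S^k$ is then supported in a disk, where it is the diffeomorphism assembled from $P$. Therefore
\[E\cong(\RP^n\times S^{k+1})\#(\pm\Sigma_P).\]
As $\alpha(\Sigma_P)\ne0$, Lemma \ref{lem:spin} shows that $s\mapsto G_s$ is not null-homotopic.

The last assertion follows because $\pi_1(\cH(n))=\pi_5(\cH(n))=0$ for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transverse}]
Let $\chi$ be a smooth real function on $\C^m$, supported in the unit ball, with $\chi(0)\ne0$ and $|d\chi|\le\frac12$. Let $e_1$ be the first basis vector. Apply Lemma \ref{lem:spherical} to the pencil $g_\zeta(y)=y+\zeta\chi(y)e_1$, and regard the fibers of $G_g$ as $2$-planes in $\C\times\C^m$. Outside the cone $C=\{|x|\le|\lambda|\}$, they are complex lines.

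Let $H=\{\re x_1=0\}$, and project $G_g$ centrally to an affine hyperplane parallel to $H$. This gives a smooth nondegenerate $(1,n)$-fibration \cite{H2}. Its lines come from the planes not contained in $H$, and the direction of such a line is the intersection of its plane with $H$.

Suppose that some hyperplane is transverse to all the lines. Its direction is a subspace $Q\subset H$ of real dimension $2m$, and every plane of $G_g$ which meets $Q\setminus\{0\}$ lies in $H$. Hence
\[Q\setminus C\subset H\cap iH=\{x_1=0\}.\]
Since $2m>2$, the subspace $Q$ contains a nonzero vector with $\lambda=0$. So $Q\setminus C$ is a nonempty open subset of $Q$, and it follows that $Q=\{x_1=0\}$.

Now let $y=g_{-1}^{-1}(0)$. Then $y=\chi(y)e_1$, and $\chi(y)\ne0$ because $\chi(0)\neq 0$. The plane labeled $y$ contains both $\Psi(i,iy)=(i,0)\in Q$ and $\Psi(1,y)=(1,2\chi(y)e_1)\notin H$. This is a contradiction.
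\end{proof}

\section{Complex and quaternionic skew fibrations}
\label{sec:divalg}

The obstruction in \cite{H1} is homotopy-theoretic. We show that skewness gives more: it trivializes a certain vector bundle up to homeomorphism. Pontryagin classes were applied to a related linear problem by Tojo \cite{Tojo}. For the connection between local fibrations and the homotopy theory of sphere bundles, see Kassel, Morita and Tholozan \cite{KMT}.

\begin{proof}[Proof of Theorem \ref{thm:divalg}]
Let $q=n-p$, and let scalars act on the right. Choose coordinates in which $\F^p\times\{0\}$ is a fiber. The nearby fibers are the graphs of $t\mapsto B(y)t+y$, where $y$ lies in a neighborhood $U$ of $0\in\F^q$ and $B(0)=0$. Define $A(y):\F^{p+1}\to\F^q$ by
\[A(y)(t,\lambda)=B(y)t+y\lambda.\]
Skewness says that $A(y)-A(y')$ is injective whenever $y\ne y'$ \cite[Lemma 10]{H1}.

Let $\eta$ be the tautological line bundle over $\F P^p$, and let $\xi=\Hom_\F(\eta,\F^q)$, regarded as a real vector bundle. The map
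\[\F P^p\times U\longrightarrow\xi,\qquad(\ell,y)\longmapsto A(y)|_\ell,\]
is continuous and injective, and it preserves fibers and the zero section. Its source and target have the same dimension, so it is an open embedding by invariance of domain. Thus $\xi$ is trivial as a topological microbundle.

Stiefel--Whitney classes are invariants of topological microbundles. By Novikov's theorem, so are rational Pontryagin classes \cite{Novikov,KS}. Hence $w_2(\xi)=0$, and $p_1(\xi)=0$ rationally.

If $\F=\Ham$, then $p_1(\xi)$ is $\pm2q$ times a generator of $H^4(\Ham P^p)$. This is nonzero for every $p\ge1$, so no fibration exists.

If $\F=\C$, then $\xi=\mathcal O(1)^{\oplus q}$. With $x$ a generator of $H^2(\CP^p)$, we have $p_1(\xi)=qx^2$ and $w_2(\xi)=qx \bmod 2$. The first forces $p=1$. The second forces $q$ to be even, so $n$ is odd.

Conversely, for $p=1$ and $q$ even, Harrison \cite[Example 5]{H1} shows that
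\[B(y)=(\bar y_2,-\bar y_1,\dots,\bar y_q,-\bar y_{q-1})\]
defines a fibration of $\C^{q+1}$. It is skew because $A$ is real-linear in $y$, and the two columns of $A(y)$ are Hermitian-orthogonal vectors of length $|y|$.
\end{proof}

The obstruction uses only a neighborhood of one fiber, so it rules out local fibrations as well.

We close with the cases left open. We do not know the least $n$ for which $\cF(n)$ or $\cG(n)$ fails to retract to the Hopf fibrations; in particular, $n=5$ is undecided. Lemma \ref{lem:spin} needs $\RP^n$ to be spin, so it says nothing about $\cG(n)$ for $n\equiv1\pmod4$. Our arguments also do not treat continuous great circle fibrations, or decide whether every smooth great circle fibration can be joined to a Hopf fibration by a path.

\end{document}
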